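\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\VV{\mathfrak V}
\def\WW{\mathfrak W}
\def\DD{\mathcal D}
\def\NN{\mathcal N}
\def\SS{\mathcal S}
\def\AA{\mathcal A}
\def\bB{\mathbf B}
\def\bD{\mathbf D}
\def\bV{\mathbf V}
\def\bW{\mathbf W}
\def\dual#1#2{\langle#1,#2\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Geometry-independent preconditioning for IGABEM]{Geometry-independent optimal preconditioning\\ for adaptive IGA boundary element methods}
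\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a multilevel preconditioner for isogeometric and standard boundary elements whose condition number does not depend on the global geometry. It applies to the weakly-singular integral equation in two and three dimensions and to the hypersingular equation in two dimensions. The bound involves only the ansatz functions and the shape of the mesh near a single element. In the weakly-singular case, the boundary may have any number of components, junctions, handles, wires, or channels that the mesh resolves. For lowest-order elements, arbitrarily narrow gaps are also admitted if the meshes across them match. No coarse mesh and no refinement history are needed. The preconditioner is explicit and deterministic, and its cost is linear on connected boundaries. The main tool is an extension operator for data on an arbitrary family of separated dyadic cubes. It is computed by two passes through a tree and has minimal $H^1$-norm up to a factor that depends only on the dimension.
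\end{abstract}
\maketitle

\section{Introduction}

Isogeometric analysis (IGA) \cite{HCB05} discretizes with the splines that a CAD system uses to describe the geometry. Such a system represents a solid by its boundary, which makes the boundary element method (BEM) a natural partner. The resulting matrices are dense and ill-conditioned. F\"uhrer, Gantner, Praetorius, and Schimanko \cite{FGPS19} proved that a local multilevel diagonal preconditioner for adaptive 2D IGABEM is optimal: the condition number stays bounded under refinement, and the cost is linear. Their bound depends on the parametrization of the boundary and on the initial mesh.

All optimal BEM preconditioners known to us share this dependence on the geometry. This includes multilevel methods \cite{TS96,AM03,FFPS17,FHPS19,Fuh22}, their recent counterpart for the fractional Laplacian \cite{FHMP26}, and operator preconditioning \cite{SW98,SvV21}. The variants of linear cost also need a refinement history that starts from a small coarse mesh. Agglomeration \cite{SLS03,TW03} avoids the history, but the bound in \cite{SLS03} grows logarithmically and is again stated for a fixed surface. For the hypersingular equation on surfaces with junctions, see \cite{ACH23}.

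These results identify the energy norm with a Sobolev norm computed in charts, and the two can be far apart. Fold a curve of length one into a hairpin of width $\delta$. The density that equals $1$ on one branch and $-1$ on the other has energy of order $\delta$, whereas its $H^{-1/2}$-norm in the arclength variable is of order one. A mesh with $N\simeq1/\delta$ elements resolves this curve, yet the norm equivalence loses a factor $N$. Moreover, the coarsest mesh of a detailed CAD model is itself large. One would therefore like a solver that remains optimal when $N$ grows because the \emph{geometry} becomes more complicated.

In this work, we construct such a preconditioner $\bB$. It uses only the positions and sizes of the basis functions. For the weakly-singular Galerkin matrix $\bV$ and a matrix $\bD$ that is equivalent in size to its diagonal, we prove that
\[
 \bB\ \text{ is spectrally equivalent to }\ (\bV+\bD)^{-1},
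\]
with constants that do not see the boundary at all. The condition number of $\bB\bV$ is hence bounded whenever the mesh satisfies an inverse estimate, which is a local property. This gives one bound for all iterates of a space-filling curve, for foams and lattices, for clouds of particles of widely different sizes, and for screens with junctions. It holds for B-splines, NURBS, and hierarchical splines on adaptive meshes.

The inverse of $\bV$ measures the energy of the best extension of given data into the surrounding space. Preconditioning by an explicit extension is a classical idea \cite{HLMN94}. The difficulty is to extend from an \emph{arbitrary} set. Whitney-type extensions are bounded in $H^1$ if the set is uniformly thick \cite{JW84,Ryc00}, which excludes thin wires and small particles. For arbitrary sets, constructive results are available in $W^{m,q}(\R^d)$ with $q>d$ \cite{FIL14}, and with a loss in the exponent for $q\le d$ \cite{Tyu21}. One could also approximate the harmonic extension by a randomized graph Laplacian solver \cite{ST14}, at the price of logarithmic factors. Our Theorem~\ref{thm:ext} gives an explicit extension without any loss. It damps the contribution of each dyadic cube by the relative capacity of the set in that cube. The computation of capacities by series and parallel laws on a tree goes back to \cite{HW83,BP92,PP95}, and our telescoping arguments are of Bellman function type \cite{NT97}.

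We do not treat the hypersingular equation in 3D, anisotropic elements, or unresolved gaps with non-matching meshes. Our constants depend on the spline degree, and we report no numerical experiments.

\medskip
\noindent\textbf{Model problem.}
Let $d\in\{2,3\}$, and let $\Gamma\subset\R^d$ be a finite union of compact Lipschitz curves ($d=2$) or surface pieces ($d=3$). It need not be connected or a manifold. After scaling, we suppose that $|x|\le1/2$ on $\Gamma$. Let $G(x)=-\frac1{2\pi}\log|x|$ for $d=2$ and $G(x)=\frac1{4\pi|x|}$ for $d=3$. The Dirichlet problem for the Laplacian leads to the weakly-singular equation
\begin{equation}\label{eq:weak}
 \VV\phi(x):=\int_\Gamma G(x-y)\,\phi(y)\,dy=f(x)\quad\text{on }\Gamma.
\end{equation}
If $\Gamma\subset\R^2$ is a Jordan curve or an arc, the Neumann problem leads to the hypersingular equation $\WW u=f$. Its bilinear form is given by Maue's formula \cite{McL00}
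\begin{equation}\label{eq:maue}
 \dual{\WW u}{v}=\dual{\VV\partial_\Gamma u}{\partial_\Gamma v}.
\end{equation}

\noindent\textbf{Outline.}
Section~\ref{sec:pre} fixes the setting and the local assumptions on the discretization. Section~\ref{sec:aux} constructs the extension operator (Theorem~\ref{thm:ext}). Section~\ref{sec:V} contains the main result (Theorem~\ref{thm:V}) and its version for thin layers (Theorem~\ref{thm:layers}). The hypersingular equation follows in Section~\ref{sec:W}, and Section~\ref{sec:cost} bounds the computational cost.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$ and on the parameters named in the respective statement. In particular, $C$ never depends on $\Gamma$. The relation $A\simeq B$ means $A\lesssim B\lesssim A$. Symmetric matrices are compared as quadratic forms. The norms of $L^2(\R^d)$, $H^1(\R^d)$, and its dual $H^{-1}(\R^d)$ are $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_{-1}$. The mean of $u$ over $\omega$ is $\avg_\omega u$. By $M$ we denote the Hardy--Littlewood maximal operator over cubes, which is bounded on $L^q(\R^d)$ for $q>1$.

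\subsection{Weakly-singular integral equation}
We regard densities on $\Gamma$ as measures on $\R^d$. This yields a description of the energy norm that is free of charts.

\begin{lemma}\label{lem:energy}
Every measure $\chi\in H^{-1}(\R^d)$ supported in $\{|x|\le1/2\}$ satisfies $\dual{\VV\chi}{\chi}\simeq\|\chi\|_{-1}^2$.
\end{lemma}
\begin{proof}
Write $G(x-y)=G_1(x,y)+H(x,y)$, where $G_1$ is the Green function of the unit ball. The energy of $\chi$ with respect to $G_1$ is its squared norm in the dual of $H^1_0$ of that ball. By a cutoff, this is equivalent to $\|\chi\|_{-1}^2$. The kernel $H$ equals $\frac1{2\pi}\operatorname{Re}\sum_{n\ge1}(x\bar y)^n/n$ for $d=2$ and $\frac1{4\pi}\sum_{n\ge0}|x|^n|y|^nP_n(\cos\angle(x,y))$ for $d=3$, with the Legendre polynomials $P_n$. It is smooth inside the ball and positive semi-definite. Hence, its contribution lies between $0$ and $C\|\chi\|_{-1}^2$.
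\end{proof}

\subsection{Dyadic cubes}
For $j\ge0$, let $\DD_j$ be the set of closed dyadic cubes of side $2^{-j}$, with vertices $\NN_j=2^{-j}\Z^d$. A cube $Q\in\DD_j$ has level $j$, children $\ch(Q)$, and, for $j\ge1$, a parent $Q'$. Its concentric dilate is $tQ$. We abbreviate
\[
 \lambda_Q:=2^{-j(d-2)}.
\]
Let $\SS_j\subset H^1(\R^d)$ consist of the continuous functions that are multilinear on each $Q\in\DD_j$. These spaces are nested, and every $z\in\SS_j$ satisfies
\begin{equation}\label{eq:nodal}
 4^j\|z\|^2\simeq\sum_{Q\in\DD_j}\lambda_Q\|z\|_{L^\infty(Q)}^2\simeq2^{-j(d-2)}\sum_{y\in\NN_j}z(y)^2.
\end{equation}
The following facts are standard \cite{BPX90}.

\begin{lemma}\label{lem:bpx}
{\rm(i)} For $z_j\in\SS_j$, it holds that $\|\sum_{j=0}^Jz_j\|_1^2\lesssim\sum_{j=0}^J4^j\|z_j\|^2$.

{\rm(ii)} For $u\in H^1(\R^d)$, there are $u_j\in\SS_j$ such that
\[
 \sum_{j\ge0}4^j\|u-u_j\|^2\lesssim\|\nabla u\|^2
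 \quad\text{and}\quad
 \|\nabla u_j\|_{L^\infty(Q)}\lesssim\avg_{3Q}|\nabla u|\quad\text{for }Q\in\DD_j.
\]
\end{lemma}
\begin{proof}
Multilinear functions are harmonic. For $i\le j$, integration by parts on the cubes of $\DD_i$ and inverse estimates on their faces give $|\int\nabla z_i\cdot\nabla z_j|\lesssim2^{-(j-i)/2}\,2^i\|z_i\|\,2^j\|z_j\|$. Together with the triangle inequality in $L^2$, this proves (i).

For (ii), let $\rho_j$ be a smooth even mollifier of radius $2^{-j}$, and let $u_j$ be the nodal interpolant of $\rho_j*u$. The second estimate is immediate. Moreover,
\[
 \|u-u_j\|\lesssim\|u-\rho_j*u\|+4^{-j}\|D^2\rho_j*u\|\lesssim\big\|\min\{1,4^{-j}|\xi|^2\}\,\widehat u\big\|,
\]
and $\sum_j4^j\min\{1,16^{-j}|\xi|^4\}\lesssim|\xi|^2$.
\end{proof}

We also use the dyadic Carleson embedding theorem \cite{NT97}. If numbers $\sigma_Q\ge0$ satisfy $\sum_{Q\subseteq P}\sigma_Q|Q|\le C|P|$ for all dyadic cubes $P$, then $\sum_Q\sigma_Q|Q|(\avg_Qf)^2\le4C\|f\|^2$. Since $\avg_{3Q}|f|\le\avg_QMf$, it follows that
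\begin{equation}\label{eq:carleson}
 \sum_Q\sigma_Q|Q|\,(\avg_{3Q}|f|)^2\lesssim C\|f\|^2.
\end{equation}

\subsection{Admissible bases}
Let $\phi_1,\dots,\phi_N$ be the basis functions, regarded as signed measures on $\Gamma$. To each $\phi_i$ we attach a dyadic cube $Q_i$ of side $h_i\le1$, called its \emph{anchor}. The family is \emph{$K$-admissible}, where $K\ge3$, if the following holds.
\begin{itemize}
\item[(A1)] The cubes $3Q_i$ have pairwise disjoint interiors.
\item[(A2)] Each $\phi_i$ has total mass one and is supported in $KQ_i$. Every ball $B$ of radius $r$ satisfies $|\phi_i|(B)\le K(r/h_i)^{d-1}$.
\end{itemize}
We define the matrices
\[
 \bV:=\big(\dual{\VV\phi_k}{\phi_i}\big)_{i,k=1}^N,\qquad\bD:=\operatorname{diag}(h_1^{2-d},\dots,h_N^{2-d}).
\]
The family is \emph{$\Lambda$-resolved} if it satisfies the inverse estimate
\begin{itemize}
\item[(A3)] $\bD\le\Lambda\bV$.
\end{itemize}
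The next lemma shows, in particular, that $\phi_i\in H^{-1}(\R^d)$. No bound on the overlap of the supports is needed.

\begin{lemma}\label{lem:bessel}
For a $K$-admissible family and $u\in H^1(\R^d)$, it holds that
\[
 \sum_{i=1}^Nh_i^{d-2}\,|\dual{\phi_i}{u}-\avg_{Q_i}u|^2\lesssim\|\nabla u\|^2.
\]
\end{lemma}
\begin{proof}
By density, let $u$ be smooth. For $x\in KQ_i$, we have
\[
 |u(x)-\avg_{Q_i}u|\lesssim\int_{KQ_i}|\nabla u(y)|\,|x-y|^{1-d}\,dy;
\]
see \cite[Lemma~7.16]{GT01}. Integration against $|\phi_i|$ produces the potential $\int|x-y|^{1-d}\,d|\phi_i|(x)$. On $KQ_i$, it is bounded by a multiple of $\sum_rr^{1-d}|\phi_i|(B(y,r))$, where $r$ runs through the dyadic radii $r\lesssim h_i$. The function $y\mapsto|\phi_i|(B(y,r))$ has integral $\lesssim r^d$ and is bounded by $K(r/h_i)^{d-1}$. Hence, the summand has $L^4$-norm $\lesssim h_i^{-3(d-1)/4}r^{1/4}$, and the potential has $L^4(KQ_i)$-norm $\lesssim h_i^{1-3d/4}$. The H\"older inequality gives
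\[
 h_i^{d-2}|\dual{\phi_i}{u}-\avg_{Q_i}u|^2\lesssim h_i^d\big(\avg_{KQ_i}|\nabla u|^{4/3}\big)^{3/2}\le\int_{Q_i}\big(M|\nabla u|^{4/3}\big)^{3/2}.
\]
The anchors are disjoint, and $M$ is bounded on $L^{3/2}$.
\end{proof}

\subsection{Boundary discretization and ansatz spaces}\label{sec:mesh}
We now show that (A1)--(A3) follow from local conditions. A mesh is a finite partition of $\Gamma$, up to null sets, into elements $T=\gamma_T(\widehat T)$. Here, $\widehat T$ is the unit interval, square, or triangle. With $h_T=\diam T$ and a parameter $K_0\ge1$, we suppose:
\begin{itemize}
\item[(M1)] The map $h_T^{-1}\gamma_T$ is $K_0$-bi-Lipschitz.
\item[(M2)] The ball $B_T$ of radius $h_T/K_0$ around the image of the barycenter of $\widehat T$ meets no other element.
\end{itemize}
No conformity is required, and nothing is assumed about $\Gamma$ at scales larger than $h_T$. The basis functions are densities with integral one. Each $\phi_i$ is assigned to an element $T(i)$, with at most $K_0$ functions per element, such that:
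\begin{itemize}
\item[(B1)] For a fixed weight $w$ with $K_0^{-1}\le w\le K_0$, each $(\phi_i/w)\circ\gamma_T$ is a polynomial of degree at most $K_0$.
\item[(B2)] It holds that $|\phi_i|\le K_0h_{T(i)}^{1-d}$. The support of $\phi_i$ consists of at most $K_0$ elements and lies within distance $K_0h_{T(i)}$ of $T(i)$.
\item[(B3)] For all $m\in\R^N$, it holds that $|m_i|\le K_0h_{T(i)}^{d-1}\|\sum_km_k\phi_k\|_{L^\infty(T(i))}$.
\end{itemize}
Piecewise constants satisfy (B1)--(B3) on every such mesh, after enlarging $K_0$. So do B-splines and NURBS of fixed degree with bounded weights and bounded local mesh-ratio, by the local stability of the B-spline basis \cite{dB01}. The same is true for truncated hierarchical B-splines on admissible meshes \cite{BG16,SM16}.

\begin{lemma}\label{lem:mesh}
Under {\rm(M1)--(M2)} and {\rm(B1)--(B3)}, there are anchors with $h_i\simeq h_{T(i)}$ such that the basis is $K$-admissible and $\Lambda$-resolved. The constants $K$ and $\Lambda$ depend only on $K_0$ and $d$.
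\end{lemma}
\begin{proof}
By (M2), the concentric balls $\frac12B_T$ have disjoint interiors. In each of them, we place the at most $K_0$ required anchors, with sides $\simeq h_T$ and disjoint triples. This gives (A1), and (A2) follows from (M1) and (B2).

Let $\chi=\sum_km_k\phi_k$, let $P_T=\chi/w$ on $T$, and put $\mu_T=\|P_T\|_{L^\infty(T)}$. By (B1) and (M1), $P_T$ has an extension to $\R^d$ that is bounded by $\mu_T$ and has Lipschitz constant $\lesssim\mu_T/h_T$. Multiply it by a cutoff $0\le\eta_T\le1$ that equals one on $\frac14B_T$, vanishes outside $\frac12B_T$, and has gradient $\lesssim h_T^{-1}$. The product $u_T$ vanishes on all other elements. Norm equivalence for polynomials yields
\[
 \dual{\chi}{u_T}=\int_T\eta_TwP_T^2\gtrsim h_T^{d-1}\mu_T^2,\qquad\|u_T\|_1^2\lesssim h_T^{d-2}\mu_T^2.
\]
Testing $\chi$ with $\sum_Th_Tu_T$ shows that $\sum_Th_T^d\mu_T^2\lesssim\|\chi\|_{-1}^2$. By (B3), we have $\sum_ih_i^{2-d}m_i^2\lesssim\sum_Th_T^d\mu_T^2$. Lemma~\ref{lem:energy} gives (A3).
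\end{proof}

\section{Auxiliary results: extension from arbitrary anchors}\label{sec:aux}

In this section, $Q_1,\dots,Q_N$ are any dyadic cubes with (A1), and $J$ is their largest level. Sums over cubes run over the levels $0,\dots,J$. All hidden constants depend only on $d$.

\subsection{The extension operator}

\begin{algorithm}\label{alg}
\textbf{Input:} Data $g=(g_1,\dots,g_N)\in\R^N$.
\begin{itemize}
\item[\rm(i)] For $Q\in\DD_J$, set $(\kappa_Q,g_Q):=(1,g_i)$ if $Q\subseteq Q_i$. Set $(\kappa_Q,g_Q):=(0,0)$ if $Q$ lies in no anchor.
\item[\rm(ii)] For $j=J-1,\dots,0$ and $Q\in\DD_j$, set
\begin{equation}\label{eq:up}
 s_Q:=2^{2-d}\sum_{R\in\ch(Q)}\frac{\kappa_R}{1+\kappa_R},\qquad\kappa_Q:=\min\{1,s_Q\},\qquad g_Q:=\sum_{R\in\ch(Q)}\pi_R\,g_R.
\end{equation}
Here, $\pi_R:=2^{2-d}s_Q^{-1}\kappa_R/(1+\kappa_R)$ if $s_Q>0$, and $\pi_R:=0$ otherwise.
\item[\rm(iii)] Set $v_{-1}:=0$. For $j=0,\dots,J$ and $y\in\NN_j$, let $Q_j(y)$ be a cube of $\DD_j$ that contains $y$ and has the largest value of $\kappa$. Call this value $\theta_j(y)$. Define $v_j\in\SS_j$ by
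\begin{equation}\label{eq:down}
 v_j(y):=(1-\theta_j(y))\,v_{j-1}(y)+\theta_j(y)\,g_{Q_j(y)}.
\end{equation}
\end{itemize}
\textbf{Output:} The function $Eg:=v_J$.
\end{algorithm}

The numbers $\kappa_Q$ and the choices of $Q_j(y)$ are fixed independently of $g$, so that $E$ is linear. Note that $0\le s_Q\le2$. Every cube inside an anchor $Q_i$ has $(\kappa_Q,g_Q)=(1,g_i)$. One may think of $\lambda_Q\kappa_Q$ as the capacity of the anchors in $Q$, and of $g_Q$ as the mean of the data against the equilibrium measure. We call $Q$ \emph{saturated} if $\kappa_Q=1$. Since $\lambda_R=2^{2-d}\lambda_Q$ for $R\in\ch(Q)$, we have
\begin{equation}\label{eq:series}
 \lambda_Qs_Q=\sum_{R\in\ch(Q)}\lambda_R\frac{\kappa_R}{1+\kappa_R}.
\end{equation}

\begin{theorem}\label{thm:ext}
For all $g\in\R^N$, it holds that $Eg=g_i$ on $Q_i$ for all $i$, and
\[
 \|Eg\|_1\le C_{\rm ext}\min\big\{\|u\|_1:\ u\in H^1(\R^d),\ u=g_i\text{ on }Q_i\text{ for all }i\big\}.
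\]
The constant $C_{\rm ext}$ depends only on $d$.
\end{theorem}

The proof needs two preparations. Lemma~\ref{lem:hardy} controls regions of small capacity, where information travels across many levels. Lemma~\ref{lem:packing} controls regions that the anchors fill densely, where a sum over all levels would lose a factor $J$.

\subsection{Hardy inequalities on the tree}

\begin{lemma}\label{lem:hardy}
Let $a_Q,b_Q\ge0$ be given for all cubes of levels $0,\dots,J$.

{\rm(i)} Suppose that $a_Q\le\sum_{R\in\ch(Q)}\pi_R(a_R+b_R)$ whenever $Q$ has level less than $J$ and $\kappa_Q>0$. Then,
\[
 \sum_Q\lambda_Q\kappa_Q^2a_Q^2\le4\sum_{Q\in\DD_J}\lambda_Q\kappa_Qa_Q^2+8\sum_Q\lambda_Qb_Q^2.
\]

{\rm(ii)} Suppose that $a_Q\le b_Q$ on level zero, and $a_R\le(1-\kappa_R)a_{R'}+b_R$ on all other levels. Then,
\[
 \sum_{R\notin\DD_0}\lambda_R\kappa_R^2a_{R'}^2\le16\sum_Q\lambda_Qb_Q^2.
\]
\end{lemma}
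\begin{proof}
Put $L_j:=\sum_{Q\in\DD_j}\lambda_Q\kappa_Qa_Q^2$, which is a finite sum. We use the Young inequality $(a+b)^2\le(1+\kappa/2)a^2+(1+2/\kappa)b^2$ for $0<\kappa\le1$.

(i) The Young inequality implies that
\[
 \frac{\kappa}{1+\kappa}(a+b)^2\le\kappa a^2-\frac{\kappa^2}4a^2+2b^2\quad\text{for }0\le\kappa\le1.
\]
The $\pi_R$ sum to one and $\kappa_Q\le s_Q$. Hence, the Jensen inequality gives
\[
 \lambda_Q\kappa_Qa_Q^2\le\sum_{R\in\ch(Q)}\lambda_R\frac{\kappa_R}{1+\kappa_R}(a_R+b_R)^2.
\]
Therefore,
\[
 L_{j-1}+\frac14\sum_{R\in\DD_j}\lambda_R\kappa_R^2a_R^2\le L_j+2\sum_{R\in\DD_j}\lambda_Rb_R^2.
\]
Sum over $j=1,\dots,J$, and note that $L_0$ bounds the terms of level zero.

(ii) For $0\le\kappa\le1$, it holds that $(1+\kappa/2)(1-\kappa)^2\le(1-\kappa/2)/(1+\kappa)$. The Young inequality thus gives
\[
 \kappa_Ra_R^2+\frac{\kappa_R^2}4a_{R'}^2\le\frac{\kappa_R}{1+\kappa_R}a_{R'}^2+3b_R^2.
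\]
Multiply by $\lambda_R$ and sum over $R\in\ch(Q)$. By \eqref{eq:series}, the first term on the right becomes $\lambda_Qs_Qa_Q^2$. If $Q$ is unsaturated, then $s_Q=\kappa_Q$. Otherwise, $s_Q\le2$ and $a_Q\le b_Q$. In both cases, $s_Qa_Q^2\le\kappa_Qa_Q^2+b_Q^2$. Hence,
\[
 L_j+\frac14\sum_{R\in\DD_j}\lambda_R\kappa_R^2a_{R'}^2\le L_{j-1}+\sum_{Q\in\DD_{j-1}}\lambda_Qb_Q^2+3\sum_{R\in\DD_j}\lambda_Rb_R^2.
\]
Sum over $j$, and use that $L_0\le\sum_{Q\in\DD_0}\lambda_Qb_Q^2$.
\end{proof}

\subsection{Packing of the saturated region}
A saturated cube of level $j<J$ is \emph{exposed} if it intersects an unsaturated cube of level $j+1$. We define
\[
 \sigma_Q:=\begin{cases}
 1&\text{if $Q\in\DD_J$ or $Q$ is exposed},\\
 \kappa_Q&\text{if $Q\notin\DD_J$ is unsaturated},\\
 0&\text{otherwise}.
 \end{cases}
\]

\begin{lemma}\label{lem:packing}
Every dyadic cube $P$ satisfies $\sum_{Q\subseteq P}\sigma_Q|Q|\lesssim|P|$.
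\end{lemma}
\begin{proof}
The cubes of level $J$ contribute at most $|P|$. We treat the others in three steps.

\noindent\textbf{Step 1:} For $Q$ of level less than $J$, let $\bar\kappa_Q$ be the mean of $\kappa_R$ over the children, and put $\Delta_Q:=\kappa_Q-\bar\kappa_Q$. On level $J$, put $\Delta_Q:=0$. From \eqref{eq:up}, we see that $s_Q\ge2\bar\kappa_Q$. Hence, $\Delta_Q\ge0$ always, and $\Delta_Q\ge\kappa_Q/2$ for unsaturated $Q$. Telescoping over the levels yields
\begin{equation}\label{eq:telescope}
 \sum_{Q\subseteq P}\Delta_Q|Q|\le|P|.
\end{equation}
This bounds the contribution of the unsaturated cubes by $2|P|$.

\noindent\textbf{Step 2:} Suppose that exactly one of $R$ and $R'$ is saturated.
\begin{itemize}
\item If $R$ is saturated, then $\kappa_{R'}\ge2^{1-d}$, and so $\Delta_{R'}\ge2^{-d}$.
\item If $R'$ is saturated and $\kappa_R\le1/2$, then $\Delta_{R'}\ge2^{-d-1}$.
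\item If $R'$ is saturated and $1/2<\kappa_R<1$, then $\Delta_R\ge1/4$.
\end{itemize}
In all cases, $|R|\le2\Delta_{R'}|R'|+4\Delta_R|R|$. Let $k$ be the level of $P$. For $k\le j\le J$, let $Y_j$ be the union of the saturated cubes of level $j$ in $P$. With \eqref{eq:telescope}, we obtain
\begin{equation}\label{eq:changes}
 \sum_{j=k}^{J-1}|Y_j\triangle Y_{j+1}|\lesssim|P|.
\end{equation}

\noindent\textbf{Step 3:} Put $p_j:=2^{-j}\Per(Y_j)$, where $\Per$ is the perimeter. Adding or removing one cube changes the perimeter by at most the surface of that cube. Hence,
\[
 p_{j+1}\le\tfrac12p_j+2d\,|Y_j\triangle Y_{j+1}|\quad\text{and}\quad p_k\le2d\,|P|.
\]
By \eqref{eq:changes}, it follows that $\sum_jp_j\lesssim|P|$.

An exposed cube $Q\subseteq P$ of level $j$ intersects an unsaturated cube $R\in\DD_{j+1}$. Either $R$ is one of the cubes that make up $Y_j\setminus Y_{j+1}$, or $R\not\subseteq Y_j$ and $Q$ touches $\partial Y_j$. The total volume of such cubes $Q$ is therefore $\lesssim|Y_j\triangle Y_{j+1}|+p_j$. Summation over $j$ concludes the proof.
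\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}
The proof has five steps.

\noindent\textbf{Step 1 (interpolation):} Let $j$ be at least the level of $Q_i$, and let $y\in\NN_j\cap Q_i$. All cubes of $\DD_j$ that contain $y$ lie in $3Q_i$. By (A1), those with $\kappa>0$ lie in $Q_i$. Thus $\theta_j(y)=1$ and $v_j(y)=g_i$. In particular, $Eg=g_i$ on $Q_i$.

Now let $u\in H^1(\R^d)$ with $u=g_i$ on $Q_i$ for all $i$. Take $u_j$ from Lemma~\ref{lem:bpx}, and put $u_{-1}:=0$ and $\delta_j:=u_j-u_{j-1}\in\SS_j$. That lemma gives
\begin{equation}\label{eq:delta}
 \|u_J\|_1^2\lesssim\sum_{j=0}^J4^j\|\delta_j\|^2\lesssim\|u\|_1^2.
\end{equation}
It remains to bound $\varepsilon_J$, where $\varepsilon_j:=v_j-u_j\in\SS_j$.

\noindent\textbf{Step 2 (upward pass):} For $\kappa_Q>0$, we define a probability measure $e_Q$ on $Q$. It is the uniform measure on level $J$, and $e_Q:=\sum_{R\in\ch(Q)}\pi_Re_R$ on the other levels. Then $g_Q=\int u\,de_Q$. For $Q\in\DD_j$, put
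\[
 n_Q:=\Big|\int(u-u_j)\,de_Q\Big|\quad\text{if }\kappa_Q>0,\qquad n_Q:=0\quad\text{otherwise}.
\]
Since $u-u_j=(u-u_{j+1})+\delta_{j+1}$, Lemma~\ref{lem:hardy}(i) applies with $a_Q=n_Q$ and $b_Q=\|\delta_j\|_{L^\infty(Q)}$. On level $J$, we have $\sum_{Q\in\DD_J}\lambda_Qn_Q^2\le4^J\|u-u_J\|^2$. With \eqref{eq:nodal} and \eqref{eq:delta}, we infer that
\begin{equation}\label{eq:noise}
 \sum_Q\lambda_Q\kappa_Q^2n_Q^2\lesssim\|u\|_1^2.
\end{equation}
Moreover, Lemma~\ref{lem:bpx}(ii) shows for $Q\in\DD_j$ with $\kappa_Q>0$ that
\begin{equation}\label{eq:gQ}
 |g_Q-u_j(y)|\lesssim n_Q+2^{-j}\avg_{3Q}|\nabla u|\quad\text{for all }y\in Q.
\end{equation}

\noindent\textbf{Step 3 (removal of hidden errors):} By \eqref{eq:down}, we have $\varepsilon_{-1}=0$ and
\begin{equation}\label{eq:rec}
 \varepsilon_j(y)=(1-\theta_j(y))\,\varepsilon_{j-1}(y)+z_j(y)\quad\text{for }y\in\NN_j,
\end{equation}
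where $z_j\in\SS_j$ has the nodal values
\[
 z_j(y):=\theta_j(y)\big(g_{Q_j(y)}-u_j(y)\big)-(1-\theta_j(y))\,\delta_j(y).
\]
A node $y\in\NN_j$ with $j<J$ is \emph{hidden} if all cubes of $\DD_{j+1}$ that contain $y$ are saturated. Let $\widetilde z_j$ be obtained from $z_j$ by setting its values at hidden nodes to zero. Let $\widetilde\varepsilon_j$ solve \eqref{eq:rec} with $\widetilde z_j$ in place of $z_j$.

The hat function of a hidden node $y\in\NN_j$ vanishes at all nodes of $\NN_{j+1}$ except the vertices of these saturated cubes. At those vertices, $\theta_{j+1}=1$. By induction on $j$, the difference $\varepsilon_j-\widetilde\varepsilon_j$ is therefore a combination of hat functions of hidden nodes of level $j$. There are none on level $J$, and so
\[
 \varepsilon_J=\widetilde\varepsilon_J.
\]

\noindent\textbf{Step 4 (remaining errors):} Suppose that $y\in\NN_j$ is not hidden. If $j<J$ and $Q_j(y)$ is saturated, then $Q_j(y)$ is exposed. In every case, $\theta_j(y)^2\le\sigma_{Q_j(y)}$. Each cube is selected by at most $2^d$ nodes. Hence, \eqref{eq:nodal} and \eqref{eq:gQ} yield
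\[
 \sum_{j=0}^J4^j\|\widetilde z_j\|^2\lesssim\sum_{j=0}^J4^j\|\delta_j\|^2+\sum_Q\lambda_Q\kappa_Q^2n_Q^2+\sum_Q\sigma_Q|Q|\,(\avg_{3Q}|\nabla u|)^2.
\]
The first two sums are bounded by \eqref{eq:delta} and \eqref{eq:noise}. For the third, we combine Lemma~\ref{lem:packing} with \eqref{eq:carleson}. Thus,
\begin{equation}\label{eq:source}
 \sum_{j=0}^J4^j\|\widetilde z_j\|^2\lesssim\|u\|_1^2.
\end{equation}

\noindent\textbf{Step 5 (downward pass):} For $Q\in\DD_j$, put $a_Q:=\|\widetilde\varepsilon_j\|_{L^\infty(Q)}$ and $b_Q:=\|\widetilde z_j\|_{L^\infty(Q)}$. A multilinear function attains its maximum norm at a vertex, and $\kappa_Q\le\theta_j(y)\le1$ at every vertex $y$ of $Q$. The recursion \eqref{eq:rec} therefore gives the hypothesis of Lemma~\ref{lem:hardy}(ii).

The increment $\widetilde\varepsilon_j-\widetilde\varepsilon_{j-1}\in\SS_j$ has the nodal values $\widetilde z_j(y)-\theta_j(y)\widetilde\varepsilon_{j-1}(y)$. For $j\ge1$ and $R=Q_j(y)$, the last term is at most $\kappa_Ra_{R'}$ in modulus. Lemma~\ref{lem:bpx}(i), \eqref{eq:nodal}, and Lemma~\ref{lem:hardy}(ii) show that
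\[
 \|\widetilde\varepsilon_J\|_1^2\lesssim\sum_{j=0}^J4^j\|\widetilde\varepsilon_j-\widetilde\varepsilon_{j-1}\|^2
 \lesssim\sum_Q\lambda_Qb_Q^2+\sum_{R\notin\DD_0}\lambda_R\kappa_R^2a_{R'}^2
 \lesssim\sum_{j=0}^J4^j\|\widetilde z_j\|^2.
\]
Since $Eg=u_J+\widetilde\varepsilon_J$, the claim follows from \eqref{eq:delta} and \eqref{eq:source}.\qed

\section{Multilevel preconditioner for the weakly-singular case}\label{sec:V}

Given the anchors of a basis, we define the symmetric matrix $\bB\in\R^{N\times N}$ by
\begin{equation}\label{eq:B}
 g^T\bB g:=\|Eg\|_1^2\quad\text{for all }g\in\R^N.
\end{equation}
It is positive definite because $Eg=g_i$ on $Q_i$.

\begin{theorem}\label{thm:V}
For every $K$-admissible basis, it holds that
\begin{equation}\label{eq:main}
 c\,(\bV+\bD)^{-1}\le\bB\le C\,(\bV+\bD)^{-1},
\end{equation}
where $c,C>0$ depend only on $K$ and $d$. If the basis is also $\Lambda$-resolved, then
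\begin{equation}\label{eq:eig}
 \frac c{1+\Lambda}\le\lambda_{\min}(\bB\bV)\le\lambda_{\max}(\bB\bV)\le C.
\end{equation}
In particular, for all meshes and ansatz spaces of Section~\ref{sec:mesh}, the condition number of $\bB\bV$ is bounded in terms of $K_0$ and $d$ alone.
\end{theorem}

The estimate \eqref{eq:eig} follows from \eqref{eq:main} and $\bV\le\bV+\bD\le(1+\Lambda)\bV$. The last assertion is then Lemma~\ref{lem:mesh}.

To prove \eqref{eq:main}, let $\mathbf G$ be the Gram matrix of the $\phi_i$ in $H^{-1}(\R^d)$. Lemma~\ref{lem:energy} gives $\mathbf G\simeq\bV$. If $T$ maps a Hilbert space onto $\R^N$, then the least squared norm of a solution of $Tx=g$ is $g^T(TT^*)^{-1}g$. We apply this to $T(u,r)=(\dual{\phi_i}{u})_i+\bD^{1/2}r$ on $H^1(\R^d)\times\R^N$, for which $TT^*=\mathbf G+\bD$. This shows that
\begin{equation}\label{eq:min}
 g^T(\bV+\bD)^{-1}g\simeq\min_{u\in H^1(\R^d)}F(u),\qquad F(u):=\|u\|_1^2+\sum_{i=1}^Nh_i^{d-2}|g_i-\dual{\phi_i}{u}|^2.
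\end{equation}

\subsection{Proof of Theorem~\ref{thm:V} (lower bound)}
The function $u=Eg$ satisfies $\avg_{Q_i}u=g_i$. Lemma~\ref{lem:bessel} hence gives $F(Eg)\lesssim\|Eg\|_1^2=g^T\bB g$. By \eqref{eq:min}, this is the first inequality in \eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:V} (upper bound)}
Let $u\in H^1(\R^d)$. Choose cutoffs $0\le\eta_i\le1$ that equal one on $Q_i$, vanish outside $3Q_i$, and satisfy $|\nabla\eta_i|\lesssim h_i^{-1}$. By (A1), the function $v:=u+\sum_i\eta_i(g_i-u)$ equals $g_i$ on $Q_i$. The Poincar\'e inequality yields
\[
 \|\eta_i(g_i-u)\|_1^2\lesssim\|\nabla u\|_{L^2(3Q_i)}^2+h_i^{d-2}|g_i-\avg_{Q_i}u|^2.
\]
With (A1) and Lemma~\ref{lem:bessel}, we obtain $\|v\|_1^2\lesssim F(u)$. Theorem~\ref{thm:ext} gives
\begin{equation}\label{eq:upper}
 g^T\bB g\lesssim\|v\|_1^2\lesssim F(u).
\end{equation}
Minimizing over $u$ proves the second inequality in \eqref{eq:main}.\qed

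\begin{remark}
Even without {\rm(A3)}, the min-max principle and \eqref{eq:main} determine the whole spectrum. For all $k$, the ordered eigenvalues satisfy
\[
 \lambda_k(\bB\bV)\simeq\min\{1,\lambda_k(\bD^{-1}\bV)\}.
\]
Thus, $\bB\bV$ has small eigenvalues only where the inverse estimate fails.
\end{remark}

\begin{remark}
The operator $\VV$ enters only through Lemma~\ref{lem:energy}. For instance, the symbol of the Kelvin matrix in 3D lies between $(\lambda+2\mu)^{-1}|\xi|^{-2}$ and $\mu^{-1}|\xi|^{-2}$. Applied to each component, $\bB$ is therefore also a geometry-independent preconditioner for the Lam\'e single-layer operator.
\end{remark}

\subsection{Thin layers}
Condition (M2) requires the mesh to resolve the gaps between different parts of $\Gamma$. For coatings, laminates, or capacitors with matching meshes, this requirement can be dropped.

For $i=1,\dots,N$, let $\Xi_i:\widehat T\times[-2,2]\to\R^d$ be maps such that $h_i^{-1}\Xi_i$ is $K$-bi-Lipschitz. Suppose that their images $\Omega_i$ have disjoint interiors, and that $3Q_i\subseteq\Omega_i$ for a dyadic cube $Q_i$ of side $h_i\le1$. Let
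\[
 -1\le t_{i,1}<\dots<t_{i,n_i}\le1
\]
be arbitrary heights, and let the elements of $\Gamma$ be the sets $\Xi_i(\widehat T\times\{t_{i,k}\})$. The basis function $\phi_{i,k}$ is the image of the normalized Lebesgue measure on $\widehat T\times\{t_{i,k}\}$. It is a constant density if the element is parametrized affinely. Let $\bV$ be the Galerkin matrix of all $\phi_{i,k}$. For $g=(g_{i,k})$, define
\begin{equation}\label{eq:Blay}
 g^T\bB_{\rm lay}\,g:=\big\|E(g_{1,1},\dots,g_{N,1})\big\|_1^2+\sum_{i=1}^Nh_i^{d-2}\sum_{k=1}^{n_i-1}\frac{(g_{i,k+1}-g_{i,k})^2}{t_{i,k+1}-t_{i,k}}.
\end{equation}

\begin{theorem}\label{thm:layers}
It holds that $\bB_{\rm lay}\simeq\bV^{-1}$. The constants depend only on $K$ and $d$. In particular, they are independent of the number of layers and of their distances.
\end{theorem}
\begin{proof}
As in \eqref{eq:min}, $g^T\bV^{-1}g$ is equivalent to the minimum of $\|u\|_1^2$ subject to $\dual{\phi_{i,k}}{u}=g_{i,k}$ for all $i,k$. The family $(\phi_{i,1},Q_i)$ is admissible with a constant that depends only on $K$ and $d$.

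\noindent\textbf{Step 1:} For any $u\in H^1(\R^d)$, put $U_i(t):=\avg_{\widehat T}u(\Xi_i(\cdot,t))$. Then $U_i(t_{i,k})=\dual{\phi_{i,k}}{u}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:column}
 h_i^{d-2}\sum_k\frac{|U_i(t_{i,k+1})-U_i(t_{i,k})|^2}{t_{i,k+1}-t_{i,k}}\le h_i^{d-2}\int_{-2}^2|U_i'|^2\lesssim\|\nabla u\|_{L^2(\Omega_i)}^2.
\end{equation}
If $u$ satisfies the constraints, then \eqref{eq:column} and \eqref{eq:upper} show that $g^T\bB_{\rm lay}\,g\lesssim\|u\|_1^2$.

\noindent\textbf{Step 2:} Conversely, let $u_0:=E(g_{1,1},\dots,g_{N,1})$ and $r_{i,k}:=g_{i,k}-\dual{\phi_{i,k}}{u_0}$. Let $R_i$ be piecewise linear on $[-2,2]$ with $R_i(t_{i,k})=r_{i,k}$ and $R_i(\pm2)=0$. Then,
\[
 \int_{-2}^2|R_i'|^2\lesssim r_{i,1}^2+\sum_k\frac{(r_{i,k+1}-r_{i,k})^2}{t_{i,k+1}-t_{i,k}}.
\]
Lemma~\ref{lem:bessel} and \eqref{eq:column}, both applied to $u_0$, give $\sum_ih_i^{d-2}\int|R_i'|^2\lesssim g^T\bB_{\rm lay}\,g$. Fix a Lipschitz function $b$ on $\widehat T$ with mean one and zero boundary values. On each $\Omega_i$, add to $u_0$ the function $\Xi_i(y,t)\mapsto b(y)R_i(t)$. It vanishes on $\partial\Omega_i$ and has squared $H^1$-norm $\lesssim h_i^{d-2}\int|R_i'|^2$. The resulting function $u$ satisfies the constraints, and $\|u\|_1^2\lesssim g^T\bB_{\rm lay}\,g$.
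\end{proof}

\section{Multilevel preconditioner for the hypersingular case}\label{sec:W}

Let $d=2$, and let $\Gamma$ be a piecewise $C^1$ Jordan curve or arc. As in \cite{FGPS19}, we consider NURBS $R_0,\dots,R_N$ of degree $p\ge1$ on an open knot vector. The interior multiplicities are at most $p$, the local mesh-ratio is at most $K_0$, and the weights lie in $[K_0^{-1},K_0]$. The images of the knot spans are assumed to satisfy (M1)--(M2).

The ansatz space is spanned by $R_1,\dots,R_{N-1}$. On an arc, these are the NURBS that vanish at both ends. On a closed curve, they represent the continuous NURBS modulo constants. Let $\bW=(\dual{\WW R_k}{R_i})_{i,k=1}^{N-1}$. With derivatives taken element by element, we put
\[
 \phi_i:=\partial_\Gamma\sum_{k\ge i}R_k\quad\text{for }i=1,\dots,N.
\]

\begin{lemma}\label{lem:nurbs}
The functions $\phi_i$ satisfy {\rm(B1)--(B3)} with a constant that depends only on $K_0$ and $p$.
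\end{lemma}
\begin{proof}
The NURBS form a partition of unity. Hence, $\sum_{k\ge i}R_k$ equals zero at the start of the curve and one at its end. It is constant outside $\supp R_{i-1}\cap\supp R_i$. Thus $\phi_i$ has integral one and is supported in this set, which contains at least one element. Let $T(i)$ be such an element.

On each element, $\phi_i$ is a polynomial of degree less than $2p$, divided by the square of the NURBS denominator and by $|\gamma_T'|/h_T$. This gives (B1), and the Markov inequality gives (B2).

Finally, $\sum_im_i\phi_i=\partial_\Gamma v$, where $v=\sum_kc_kR_k$ and $m_i=c_i-c_{i-1}$. Local stability of the basis, applied to $v$ minus a constant, bounds $|c_i-c_{i-1}|$ by a multiple of the oscillation of $v$ on $T(i)$. This proves (B3).
\end{proof}

Let $\bB$ be the matrix \eqref{eq:B} for this basis, and let $\mathbf 1=(1,\dots,1)^T\in\R^N$. Define $\mathbf S:\R^{N-1}\to\R^N$ by $(\mathbf Sf)_i=\sum_{k=i}^{N-1}f_k$, and put
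\[
 \bB_\WW:=\mathbf S^T\Big(\bB-\frac{\bB\mathbf 1\mathbf 1^T\bB}{\mathbf 1^T\bB\mathbf 1}\Big)\mathbf S.
\]

\begin{theorem}\label{thm:W}
It holds that $\bB_\WW\simeq\bW^{-1}$. The constants depend only on $K_0$ and $p$.
\end{theorem}
\begin{proof}
We have $\partial_\Gamma R_i=\phi_i-\phi_{i+1}$. By \eqref{eq:maue}, $\bW=\mathbf C^T\bV\mathbf C$, where $(\mathbf C^Tg)_i=g_i-g_{i+1}$. The solutions of $\mathbf C^Tg=f$ are $g=\mathbf Sf+t\mathbf 1$ with $t\in\R$. Therefore,
\[
 f^T\bW^{-1}f=\min_{\mathbf C^Tg=f}g^T\bV^{-1}g\simeq\min_{t\in\R}\,(\mathbf Sf+t\mathbf 1)^T\bB\,(\mathbf Sf+t\mathbf 1)=f^T\bB_\WW f,
\]
by Lemma~\ref{lem:nurbs} and Theorem~\ref{thm:V}.
\end{proof}

\section{Implementation and cost}\label{sec:cost}

Let $\AA$ be the tree of all dyadic cubes that contain an anchor. We suppose that it is stored with pointers to neighboring cubes.

\begin{proposition}\label{prop:apply}
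The matrix $\bB$ can be set up, stored, and applied with $\mathcal O(\#\AA)$ operations and memory.
\end{proposition}
\begin{proof}
The upward pass can start at the anchors and visits only cubes of $\AA$. In the downward pass, $v_j(y)=v_{j-1}(y)$ unless $y$ is a vertex of a cube in $\AA\cap\DD_j$. Indeed, at any other node either $\theta_j(y)=0$, or $y$ lies in an anchor $Q_i$ of lower level, where $v_{j-1}=v_j=g_i$.

Let $\AA^+$ consist of the cubes that intersect a cube of $\AA$ of the same level. This set is closed under taking parents, and $v_j-v_{j-1}$ is supported in its cubes of level $j$. Start from $\AA^+\cap\DD_0$, and subdivide every cube that has a child in $\AA^+$. This gives a tree with $\mathcal O(\#\AA)$ cubes. Its leaves cover the support of $Eg$, and $Eg=v_j$ is multilinear on each leaf of level $j$.

By \eqref{eq:down}, the vertex values of $v_j$ on a cube of this tree follow from those of $v_{j-1}$ on its parent in $\mathcal O(1)$ operations. Hence, the map $\mathbf E$ from $g$ to the vertex values on the leaves is a sequence of $\mathcal O(\#\AA)$ linear operations. Reversing the sequence applies $\mathbf E^T$. Finally, $\bB=\mathbf E^T\mathbf A\mathbf E$, where $\mathbf A$ is block diagonal and contains the $H^1$ element matrices of the leaves.
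\end{proof}

The bound $\#\AA\le(J+1)N$ always holds. For connected boundaries, the logarithmic factor $J+1$ disappears; compare \cite{HMPS09}. Given $L\ge1$, we call two anchors \emph{linked} if their sides differ by at most a factor $L$ and their distance is at most $L$ times the smaller side.

\begin{lemma}\label{lem:count}
Suppose that any two anchors are joined by a chain of linked anchors. Let $\delta$ be the diameter of their union. Then $\#\AA\lesssim N+\log(2+1/\delta)$, where the constant depends only on $L$ and $d$.
\end{lemma}
\begin{proof}
Put $\nu_j:=\#(\AA\cap\DD_j)$. Each level with $3\sqrt d\,2^{-j}\ge\delta$ has $\nu_j\lesssim1$, and there are $\lesssim\log(2+1/\delta)$ such levels.

On any other level $j$, let $Q\in\AA\cap\DD_j$, and fix a large integer $m$. Follow a chain from an anchor in $Q$ to the first anchor that is not contained in $3Q$. There are two cases.
\begin{itemize}
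\item Some anchor in this chain has side at least $2^{-j-m}$. Then the first such anchor has side at most $L2^{-j}$ and lies within distance $\lesssim2^{-j}$ of $Q$.
\item All anchors in the chain are smaller. Then the chain covers a distance $2^{-j}$ in steps of length $\lesssim2^{-j-m}$. It visits $\gtrsim2^m$ cubes of $\AA\cap\DD_{j+m}$ inside $5Q$.
\end{itemize}
With a constant $C$ that does not depend on $m$, it follows that
\[
 \nu_j\le C2^{-m}\nu_{j+m}+C\,\#\{i:\ 2^{-j-m}\le h_i\le L2^{-j}\}.
\]
Choose $m$ with $C2^{-m}\le1/2$, sum over $j$, and absorb the first term.
\end{proof}

Suppose that $\Gamma$ is connected, that neighboring elements have comparable sizes, and that every element lies in the support of a basis function. Then the anchors from Lemma~\ref{lem:mesh} satisfy the hypothesis of Lemma~\ref{lem:count}. If $\Gamma$ has several components, the lemma applies to each of them, so that each component adds at most one logarithmic term. The matrices $\bB_{\rm lay}$ and $\bB_\WW$ need only a linear number of operations beyond those for $\bB$. We summarize.

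\begin{corollary}
Let $\Gamma$ be connected and scaled such that $\diam\Gamma\ge1/4$. Consider a discretization of \eqref{eq:weak} as in Section~\ref{sec:mesh}, or of the hypersingular equation as in Section~\ref{sec:W}. Suppose that the local mesh-ratio is at most $K_0$ and that the supports of the basis functions cover $\Gamma$. Then the preconditioned conjugate gradient method reduces the energy error by a factor $0<\epsilon<1$ in $\mathcal O(\log(2/\epsilon))$ steps. Each application of the preconditioner takes $\mathcal O(N)$ operations. The constants depend only on $K_0$, the spline degree, and $d$.\qed
\end{corollary}

\end{document}
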